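\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]\crefname{thm}{Theorem}{Theorems}
\newtheorem{lem}[thm]{Lemma}\crefname{lem}{Lemma}{Lemmas}
\newtheorem{ex}[thm]{Example}\crefname{ex}{Example}{Examples}
\newtheorem{cor}[thm]{Corollary}\crefname{cor}{Corollary}{Corollaries}
\newtheorem{prop}[thm]{Proposition}\crefname{prop}{Proposition}{Propositions}
\newtheorem{defn}[thm]{Definition}\crefname{defn}{Definition}{Definitions}
\newtheorem{rem}[thm]{Remark}\crefname{rem}{Remark}{Remarks}
\newtheorem{que}[thm]{Question}\crefname{que}{Question}{Questions}

\begin{document}

\begin{frontmatter}
\title{Every graded poset is an interval of the poset of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

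\begin{abstract}
We classify the intervals of the poset $\cG$ of unlabelled graphs ordered by induced containment: up to isomorphism they are exactly the finite bounded graded posets. The graphs can be taken connected and bipartite, and for posets of fixed rank they can be constructed in polynomial time. It follows that intervals of $\cG$ have arbitrary homotopy types and rank sequences, and that their shellability is NP-hard to decide. We deduce that every finite bounded graded poset is also an interval of the subgraph order and of the graph minor order. In contrast, almost all intervals of simple graphs are Boolean lattices. When $G$ is a random graph of order $n$, we show that $[H,G]$ passes from one behaviour to the other at $|H|=(2+o(1))\log_2n$. These results answer questions of Smith.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A containment order on a family of combinatorial objects is usually studied through its intervals, in the hope that they share some structure from which their M\"obius function and topology can be read. This hope is realised for subword order, whose intervals are all shellable \cite{Bjo90}, and it lies behind much of the work on the permutation pattern poset \cite{BJJS11,McSt15}. In this paper we consider the poset $\cG$ of finite unlabelled graphs, in which $H\le G$ when $H$ is isomorphic to an induced subgraph of $G$, and its subposet $\cG^c$ of connected graphs. We determine exactly what their intervals $[H,G]=\{X\mid H\le X\le G\}$ have in common. They are finite, bounded and graded, and every poset with these three properties occurs.

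The study of the M\"obius function and topology of $\cG$ was begun by Smith \cite{Smi19}, who classified the disconnected intervals, used them to find non-shellable intervals, and showed that the M\"obius function is unbounded. Smith asked what else can obstruct shellability, whether an interval is determined by its coatoms, and how often the M\"obius function is non-zero. He also conjectured that almost all intervals are shellable and that all are rank-unimodal. Vatter \cite{Vat26} has pointed out that unimodality fails in $\cG$, by an example of Stanton \cite{Sta90} in Young's lattice. The poset has also been studied in connection with graph reconstruction \cite{Tha06} and definability \cite{Wir16}.

Universality theorems are known for other orders on graphs, notably the homomorphism order \cite{FHLN17}, but they concern embeddings as a subposet. In $\cG$ such embeddings are easy to find, since $\cG$ has arbitrarily large Boolean intervals, and they say nothing about the M\"obius function. The difficulty in realising a poset as an interval is that no other graph may lie between its ends, although the vertices that separate $G$ from $H$ can be deleted in any order. Our construction adapts two ideas from elsewhere: the valuation functions that Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{HKN22} use to extend partial automorphisms, and the parity gadgets of Cai, F\"urer and Immerman \cite{CFI92}.

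A finite poset is \emph{bounded} if it has a minimum $\hat0$ and a maximum $\hat1$, and it is \emph{graded} of rank $r$ if all its maximal chains have length $r$. The topology of an interval is that of the order complex of its interior $(H,G)$, whose reduced Euler characteristic is $\mu(H,G)$. We refer to \cite{Wac07} for this and for shellability. We write $|G|$ for the number of vertices of $G$, and $[n]$ for $\{1,\ldots,n\}$. In \cite{Smi19} loops and multiple edges are allowed. All our graphs are simple, and the classification holds under either convention.

In \cref{sec:int} we prove the classification. We also show that it remains true among the graphs with no induced copy of $F$ precisely when $F$ is not an induced subgraph of the path $P_4$. In \cref{sec:top} we give its consequences for the M\"obius function, shellability and coatoms. In \cref{sec:other} we transfer it to the subgraph order, the minor order and quotients of Boolean lattices. In \cref{sec:random} we consider random intervals, and show that the proportion of intervals which are shellable and have non-zero M\"obius function tends to $1$. We end with some open problems in \cref{sec:que}.

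\section{The Intervals of \texorpdfstring{$\cG$}{G}}\label{sec:int}
In this section we prove our main result.

\begin{thm}\label{thm:main}
Let $P$ be a bounded graded poset with $q$ elements and rank $r$. There are graphs $H\le G$ such that $[H,G]$ is isomorphic to $P$, every graph in $[H,G]$ is connected and bipartite, and
$$|G|\le 7q^{(r+1)2^{r+1}}.$$
For fixed $r$, the graphs $H$ and $G$ can be computed from $P$ in polynomial time.
\end{thm}

Intervals of $\cG$ are graded by the number of vertices. So are those of $\cG^c$, because a connected induced subgraph of a connected graph can be enlarged one neighbouring vertex at a time. This gives the classification.

\begin{cor}\label{cor:class}
A poset is isomorphic to an interval of $\cG$ if and only if it is finite, bounded and graded. The same is true of $\cG^c$.
\end{cor}

The vertex sets $\sigma$ with $H\le G-\sigma$ form a simplicial complex, and two such sets which give isomorphic graphs have isomorphic links. So in \cref{sec:complex} we construct a complex whose faces are labelled by the elements of $P$, in such a way that the label of a face determines its labelled link. In \cref{sec:graph} we construct a graph $G$ such that $G-\sigma$ retains the labels of the faces containing $\sigma$ and loses all the others.

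The intervals $[K_1,K_1]$ and $[K_1,K_2]$ deal with $r\le1$. In the next two subsections we fix $P$ with $r\ge2$, and note that $q\ge r+1$.

\subsection{A complex with prescribed links}\label{sec:complex}
Identify the elements of $P$ with those of $\Z_q$ in an arbitrary way, so that they can be added. The order and cover relations between them remain those of $P$. Let $W$ be the set of pairs $(i,x)$, where $i\in[r]$ and $x$ is a function from $\{I\subseteq[r]\mid i\in I\}$ to $\Z_q$, and put
$$N:=|W|=rq^{2^{r-1}}\ge 9r.$$
A set $\sigma\subseteq W$ is \emph{transversal} if its elements have distinct first coordinates. In that case let $J(\sigma)$ be the set of these coordinates, and for non-empty $I\subseteq J(\sigma)$ define
$$s_\sigma(I)=\sum_{(i,x)\in\sigma,\ i\in I}x(I).$$

\begin{defn}
A transversal set $\sigma$ of size $k$ is a \emph{face} if there is a chain of covers $\hat1=p_0\gtrdot p_1\gtrdot\cdots\gtrdot p_k$ in $P$ such that $s_\sigma(I)=p_{|I|}$ for all non-empty $I\subseteq J(\sigma)$. This chain is determined by $\sigma$, and the \emph{type} of $\sigma$ is $\lambda(\sigma):=p_k$. If $\sigma\subseteq W$ is not a face we put $\lambda(\sigma):=\ast$, a symbol not in $P$.
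\end{defn}

\begin{ex}
The empty set is a face of type $\hat1$. If $r=2$, then an element $(i,x)$ of $W$ is given by $i$ and the two values $u=x(\{i\})$ and $w=x(\{1,2\})$. It is a face when $u$ is a coatom. Two elements with different first coordinates form a face when they have the same coatom $u$ and their values of $w$ add up to $\hat0$. So the faces form a matching, with $q$ edges for each coatom of $P$.
\end{ex}

We use two kinds of permutation of $W$. A \emph{translation} is a map $(i,x)\mapsto(i,x+t_i)$, for some functions $t_1,\ldots,t_r$. A \emph{relabelling} is a map $(i,x)\mapsto(\pi(i),x^\pi)$, where $\pi$ is a permutation of $[r]$ and $x^\pi(\pi(I))=x(I)$. Let $\Lambda$ be the group they generate. The translations form a normal subgroup, so
$$|\Lambda|=r!\,q^{r2^{r-1}}\le N^r.$$

\begin{lem}\label{lem:complex}
Let $\sigma$ be a face.
\begin{enumerate}
\item[(a)] Every $\rho\subseteq\sigma$ is a face, and $\lambda(\sigma)\le\lambda(\rho)$.
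\item[(b)] If $p\le\lambda(\sigma)$, then $\sigma$ is contained in a face of type $p$.
\item[(c)] If $\lambda(\sigma')=\lambda(\sigma)$, then there is a $\gamma\in\Lambda$ such that $\gamma(\sigma)=\sigma'$ and $\lambda(\gamma(\tau))=\lambda(\tau)$ whenever $\sigma\subseteq\tau\subseteq W$.
\end{enumerate}
\begin{proof}
Let $p_0,\ldots,p_k$ be the chain of $\sigma$ and let $J=J(\sigma)$. Part (a) holds because $s_\rho$ is a restriction of $s_\sigma$.

For (b) it suffices to treat $p\lessdot p_k$. Then $k<r$, so we can choose $i\in[r]\setminus J$. Put $p_{k+1}=p$ and take any $(i,x)\in W$ with
$$x(I)=p_{|I|}-\sum_{(j,y)\in\sigma,\ j\in I}y(I)\qquad\text{whenever }i\in I\subseteq J\cup\{i\}.$$
Adding $(i,x)$ to $\sigma$ gives a face of type $p$.

For (c), note that $|\sigma'|=k$ because $P$ is graded. Relabellings preserve the types of all sets, so we may assume $J(\sigma')=J$. Write $\sigma=\{(i,x_i)\mid i\in J\}$ and $\sigma'=\{(i,x_i')\mid i\in J\}$, and let $p'_0,\ldots,p'_k$ be the chain of $\sigma'$, so $p'_k=p_k$. For non-empty $I\subseteq[r]$ define
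$$d(I)=\begin{cases}p'_{|I|}-p_{|I|},&\text{ if }|I|\le k,\\0,&\text{ if }|I|>k.\end{cases}$$
Put $t_i=x'_i-x_i$ for $i\in J$. Then the equation
$$\sum_{i\in I}t_i(I)=d(I)$$
holds for all non-empty $I\subseteq J$. For each other $I$ it contains a value $t_i(I)$, with $i\notin J$, that has not been chosen and appears in no other equation. So we can choose the functions $t_i$, for $i\notin J$, to satisfy all these equations. The resulting translation $\gamma$ maps $\sigma$ to $\sigma'$, and $s_{\gamma(\tau)}(I)=s_\tau(I)+d(I)$ for every transversal $\tau$ and non-empty $I\subseteq J(\tau)$.

If $\tau\supseteq\sigma$ is a face, then its chain has the form $p_0,\ldots,p_k,p_{k+1},\ldots,p_\ell$. Hence $\gamma(\tau)$ is a face with chain $p'_0,\ldots,p'_k,p_{k+1},\ldots,p_\ell$, and it has the same type. The same argument applied to $\gamma^{-1}$ shows that if $\gamma(\tau)$ is a face then so is $\tau$.
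\end{proof}
\end{lem}

\subsection{From the complex to a graph}\label{sec:graph}
The elements of $W$ will be vertices of our graph, and we call them \emph{keys}. The following gadget stores one bit, which is erased by deleting any one of its keys.

\begin{defn}
Let $v_1,\ldots,v_m$ be distinct keys, with $m\ge3$, and let $c\in\Z_2^m$. The \emph{ring} on $v_1,\ldots,v_m$ with \emph{twist} $c$ has vertices
$$v_i,\quad a_i^{\varepsilon},\quad b_i^{\varepsilon,\delta}\qquad(i\in\Z_m,\ \varepsilon,\delta\in\Z_2).$$
The vertex $b_i^{\varepsilon,\delta}$ is adjacent to $a_i^\varepsilon$ and $a_{i+1}^\delta$, and it is adjacent to $v_i$ if $\varepsilon+\delta=c_i$. There are no other edges. The ring is \emph{even} or \emph{odd} according to the parity of $c_1+\cdots+c_m$.
\end{defn}

We refer to the vertices other than keys as $a$-vertices and $b$-vertices.

\begin{lem}\label{lem:ring}
Let $R$ and $R'$ be rings on the same sequence of keys and let $\sigma\subseteq W$. If $R$ and $R'$ have the same parity, or if $\sigma$ contains one of their keys, then there is an isomorphism from $R-\sigma$ to $R'-\sigma$ which fixes the remaining keys and maps $b$-vertices to $b$-vertices.
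\begin{proof}
For a fixed $i$, the renaming
$$a_{i+1}^\varepsilon\mapsto a_{i+1}^{\varepsilon+1},\qquad b_i^{\varepsilon,\delta}\mapsto b_i^{\varepsilon,\delta+1},\qquad b_{i+1}^{\varepsilon,\delta}\mapsto b_{i+1}^{\varepsilon+1,\delta}$$
adds $1$ to both $c_i$ and $c_{i+1}$. Any two twists of the same parity are related by a sequence of such moves. If $v_i\in\sigma$, then $R-\sigma$ does not depend on $c_i$, so we can first change $c_i$ to make the parities agree.
\end{proof}
\end{lem}

For $\tau\subseteq W$ let $\nu(\tau)=0$ if $\tau$ is not a face, and otherwise let $\nu(\tau)$ be the integer in $[q]$ that represents $\lambda(\tau)\in\Z_q$. So $\nu(\tau)$ and $\lambda(\tau)$ determine each other. Fix a linear order on $W$, and for $g\in\Lambda$ let $\prec_g$ be its image under $g$.

For every $\tau\subseteq W$ with $|\tau|\le r$, every $g\in\Lambda$ and every $j\in[q]$, let $R_{\tau,g,j}$ be a ring on the keys of $W\setminus\tau$, listed in the order $\prec_g$. Give it the twist $(1,0,\ldots,0)$ if $j\le\nu(\tau)$, and the zero twist otherwise. We define $G$ to be the union of these rings, which share their keys and are otherwise disjoint.

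The graph $G$ is bipartite, with the $b$-vertices forming one side. The $b$-vertices have degree at most $3$ and the $a$-vertices have degree $4$. Each key has degree at least $6$, as it has two neighbours in each ring $R_{\emptyset,g,j}$. If $\sigma\subseteq W$ and $|\sigma|\le r$, then $G-\sigma$ is connected. Indeed, each ring is connected without its keys, each ring has a key outside $\sigma$, and $R_{\emptyset,g,j}$ contains every key.

\begin{lem}\label{lem:same}
If $\sigma$ and $\sigma'$ are faces of the same type, then there is an isomorphism from $G-\sigma$ to $G-\sigma'$ which permutes the $b$-vertices.
\begin{proof}
Take $\gamma$ as in \cref{lem:complex}(c). It maps the sequence of keys of $R_{\tau,g,j}$ to that of $R_{\gamma(\tau),\gamma g,j}$. If $\tau\supseteq\sigma$, then $\nu(\gamma(\tau))=\nu(\tau)$, so these two rings have the same parity. If $\tau\not\supseteq\sigma$, then $\sigma$ contains a key of $R_{\tau,g,j}$. In both cases \cref{lem:ring} gives an isomorphism
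$$R_{\tau,g,j}-\sigma\longrightarrow R_{\gamma(\tau),\gamma g,j}-\sigma'$$
that agrees with $\gamma$ on keys. The map $(\tau,g,j)\mapsto(\gamma(\tau),\gamma g,j)$ permutes the rings, so these isomorphisms combine into the one required.
\end{proof}
\end{lem}

\begin{lem}\label{lem:read}
Let $\sigma$ be a face and let $\sigma'$ be any set of vertices of $G$. If $G-\sigma'\cong G-\sigma$, then $\sigma'$ is a face of the same type as $\sigma$.
\begin{proof}
Let $f:G-\sigma\to G-\sigma'$ be an isomorphism. By considering degrees we see that $f$ maps keys to keys. Since $G-\sigma$ is connected and $G$ is bipartite, $f$ maps $b$-vertices to $b$-vertices, and therefore permutes them. So $\sigma'$ contains no $b$-vertex, and every key of $G-\sigma'$ still has degree at least $6$. It follows that $f$ also permutes the $a$-vertices. Thus $\sigma'\subseteq W$ and $|\sigma'|=|\sigma|$.

For $\rho\subseteq W$ with $|\rho|\le r$, let $T(\rho)$ be the subgraph of $G-\rho$ induced by the $a$-vertices and those $b$-vertices that are adjacent to a key outside $\rho$. Then $f$ maps $T(\sigma)$ onto $T(\sigma')$. Consider the part of $T(\rho)$ that comes from $R_{\tau,g,j}$, and let $m=N-|\tau|$. For each key $v_i\notin\rho$ of the ring it has a path of length two from $a_i^\varepsilon$ to $a_{i+1}^{\varepsilon+c_i}$, for both values of $\varepsilon$, and it has no other edges. So it is
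\begin{itemize}
\item a union of paths, if $\tau\not\supseteq\rho$;
\item two cycles of length $2m$, if $\tau\supseteq\rho$ and the ring is even;
\item one cycle of length $4m$, if $\tau\supseteq\rho$ and the ring is odd.
\end{itemize}
Hence the cycles of length $4(N-|\rho|)$ in $T(\rho)$ correspond to the odd rings with $\tau=\rho$, and there are exactly $|\Lambda|\,\nu(\rho)$ of them. Therefore $\nu(\sigma')=\nu(\sigma)$.
\end{proof}
\end{lem}

We can now prove the main theorem.

\begin{proof}[Proof of \cref{thm:main}]
By \cref{lem:complex}(b), applied to the empty face, every element of $P$ is the type of a face. Let $\phi$ be a face of type $\hat0$ and put $H=G-\phi$.

Let $\tau$ be a face and let $\sigma$ be any set of vertices of $G$. We have $G-\tau\le G-\sigma$ if and only if $G-\tau\cong G-\sigma'$ for some $\sigma'\supseteq\sigma$. By \cref{lem:same,lem:read} this holds if and only if $\sigma$ is contained in a face of type $\lambda(\tau)$. So parts (a) and (b) of \cref{lem:complex} give
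$$G-\tau\le G-\sigma\quad\iff\quad\sigma\text{ is a face and }\lambda(\tau)\le\lambda(\sigma).$$
Taking $\tau=\phi$ shows that $[H,G]$ consists of the graphs $G-\sigma$ with $\sigma$ a face, all of which are connected and bipartite. The equivalence then shows that $G-\sigma\mapsto\lambda(\sigma)$ is a well-defined isomorphism from $[H,G]$ to $P$.

There are at most $N^r$ choices for $\tau$, so there are at most $qN^{2r}$ rings, and each has at most $6N$ vertices besides its keys. Thus $|G|\le7N^{2r+2}$, and the stated bound follows from $N\le q^{2^r}$. For fixed $r$ every step of the construction takes time polynomial in $q$.
\end{proof}

\subsection{Hereditary classes}
A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. We call it \emph{universal} if every finite bounded graded poset is isomorphic to an interval $[H,G]$ with $G$ in the class. A graph is \emph{co-bipartite} if its complement is bipartite, and \emph{split} if its vertices can be partitioned into a clique and an independent set.

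\begin{prop}\label{prop:three}
The classes of bipartite, co-bipartite and split graphs are universal.
\begin{proof}
The first class is covered by \cref{thm:main}, and the second follows because complementation preserves induced containment. For the third we may assume $r\ge2$. Let $L$ be the set of keys and $a$-vertices of $G$, and let $G^+$ be the split graph obtained by making $L$ a clique. The isomorphisms of \cref{lem:same} respect $L$, so that lemma holds for $G^+$.

Now let $f:G^+-\sigma\to G^+-\sigma'$ be an isomorphism, where $\sigma$ is a face. By considering degrees, $f$ maps $L\setminus\sigma$ into $L$. Each $b$-vertex has a non-neighbour in $L\setminus\sigma$, so it is not mapped into the clique $L$. Hence $f$ is also an isomorphism from $G-\sigma$ to $G-\sigma'$, and \cref{lem:read} holds for $G^+$. The proof that $[H,G]\cong P$ used no other property of $G$.
\end{proof}
\end{prop}

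By the theorem of Alekseev \cite{Ale92} and of Bollob\'as and Thomason \cite{BT97}, a hereditary class with $2^{\Omega(n^2)}$ labelled graphs of order $n$ contains one of these three classes. So every such class is universal. Next we give a class that is not.

\begin{lem}\label{lem:cograph}
Let $G$ have no induced $P_4$, and let $\mathcal{D}$ be a family of subsets of $V(G)$ that is closed under taking subsets. Suppose that for $k=1$ and $k=2$ the graphs $G-\sigma$, with $\sigma\in\mathcal{D}$ and $|\sigma|=k$, are all isomorphic. Then the same is true for every $k$.
\begin{proof}
We use induction on $|G|$, and may assume $|G|\ge3$. Either $G$ or its complement is disconnected \cite{Sei74}, so we may assume that $G$ is disconnected. Suppose $\{v\}\in\mathcal{D}$ and $v$ lies in the component $C$. Then $C$ is the only graph that occurs less often as a component of $G-v$ than of $G$. So the isomorphism class of $C$ does not depend on $v$, and by cancelling components neither does that of $C':=C-v$.

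Deleting a pair in $\mathcal{D}$ lowers the number of components isomorphic to $C$ by one if the pair lies in a single component, and by two otherwise. So all pairs in $\mathcal{D}$ are of the same kind. If they are of the second kind, then $G-\sigma$ is obtained by replacing $|\sigma|$ copies of $C$ with $C'$, and we are done. If they are of the first kind, then each $\sigma\in\mathcal{D}$ lies in one component. Identifying these components with $C$ gives a family of subsets of $V(C)$, which satisfies the hypothesis by cancellation, and the result follows by induction.
\end{proof}
\end{lem}

\begin{cor}
The class of graphs with no induced copy of $F$ is universal if and only if $F$ is not an induced subgraph of $P_4$.
\begin{proof}
A graph that is bipartite and co-bipartite is an induced subgraph of $P_4$, $C_4$ or $\overline{C_4}$. If it is also split, then it is an induced subgraph of $P_4$. So if $F\not\le P_4$, then the class contains one of those in \cref{prop:three}.

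If $F\le P_4$, apply \cref{lem:cograph} to $\mathcal{D}=\{\sigma\mid H\le G-\sigma\}$. It shows that no interval in the class has rank sequence $1,2,1,1,1$, read from the bottom.
\end{proof}
\end{cor}

\begin{rem}
The permutation pattern poset is not universal in this sense. Deleting two different entries of a permutation gives the same pattern only if they lie in one monotone run of adjacent entries with consecutive values \cite{Hom12}. So an interval of that poset with a single coatom is a chain, whereas $[K_1,C_4]$ has rank sequence $1,2,1,1$.
\end{rem}

\section{M\"obius Function and Topology}\label{sec:top}
In this section we apply \cref{thm:main} to questions from \cite[Section~5]{Smi19}. Every statement holds in both $\cG$ and $\cG^c$. We begin with unimodality, which fails in every possible way.

\begin{cor}
For all positive integers $a_1,\ldots,a_{r-1}$ there is an interval with rank sequence $1,a_1,\ldots,a_{r-1},1$.
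\begin{proof}
Take antichains of these sizes and place each element below all elements of the later antichains. The result is bounded and graded.
\end{proof}
\end{cor}

\begin{cor}\label{cor:top}
For every finite pure simplicial complex $K$ of dimension $d\ge0$ there is an interval of rank $d+2$ whose interior has the barycentric subdivision of $K$ as its order complex. Every finite simplicial complex is homotopy equivalent to the interior of an interval, and every integer is the M\"obius function of an interval of rank $3$.
\begin{proof}
The faces of $K$, including the empty face, together with a new maximum form a bounded graded poset of rank $d+2$. Any complex can be made pure without changing its homotopy type, by enlarging each of its smaller facets with new vertices. Finally, every integer is the reduced Euler characteristic of a pure complex of dimension $1$.
\end{proof}
\end{cor}

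Two obstructions to shellability are noted in \cite{Smi19}: a disconnected subinterval of rank at least $3$, and a value of the M\"obius function with the wrong sign. There are others, and unless $\mathrm{P}=\mathrm{NP}$ no efficient test detects them all.

\begin{cor}
The following hold for intervals of rank $4$.
\begin{enumerate}
\item[(a)] There is a non-shellable interval with connected interior and M\"obius function $0$, all of whose proper subintervals are shellable.
\item[(b)] Given $H$ and $G$, it is NP-hard to decide whether $[H,G]$ is shellable.
\item[(c)] Given $H$ and $G$, it is undecidable whether $(H,G)$ is simply connected.
\end{enumerate}
\begin{proof}
For (a) apply \cref{cor:top} to a triangulation of the real projective plane. This is not shellable as it is not simply connected, and each proper subinterval is Boolean or the face lattice of a polygon.

For (b) we use a result of Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite[proof of Theorem~1]{GPPTW19}. From a $3$-CNF formula they construct, in polynomial time, a pure $2$-dimensional complex $K$ whose second barycentric subdivision is shellable if and only if the formula is satisfiable. Apply \cref{cor:top} to the first barycentric subdivision of $K$. The rank is fixed, so this also takes polynomial time.

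For (c), a finite presentation of a group can be turned effectively into a pure $2$-dimensional complex with that fundamental group, and triviality of finitely presented groups is undecidable \cite{Rab58}.
\end{proof}
\end{cor}

Smith's last question is whether intervals are determined by their coatoms, as the reconstruction conjecture suggests when the bottom graph is $K_1$. For a general bottom graph even the whole interior is not enough, whatever its shape.

\begin{cor}
For every finite bounded graded poset $P$ of positive rank there are graphs $H$ and $G_1\not\cong G_2$ such that $(H,G_1)=(H,G_2)$ and $[H,G_1]\cong[H,G_2]\cong P$.
\begin{proof}
Replace the maximum of $P$ by two incomparable copies, add a new maximum above them, and apply \cref{thm:main}.
\end{proof}
\end{cor}

\section{Other Posets of Graphs}\label{sec:other}
In this section we transfer \cref{thm:main} to three other families of posets. The \emph{subgraph order} and \emph{minor order} are taken on unlabelled simple graphs. If a group $\Gamma$ acts on a finite set $X$, then the \emph{quotient} $2^X/\Gamma$ is the set of orbits of subsets of $X$, with one orbit below another if some member of the first is contained in some member of the second. These quotients are always rank-symmetric, rank-unimodal and Sperner \cite{Sta84}, but their intervals turn out to be arbitrary. We need the following theorem of Hrushovski.

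\begin{thm}[\cite{Hru92}]\label{thm:hru}
Every finite graph $G$ is an induced subgraph of a finite graph $Z$ such that every isomorphism between induced subgraphs of $G$ extends to an automorphism of $Z$.
\end{thm}

\begin{thm}\label{thm:other}
Every finite bounded graded poset is isomorphic to an interval of the minor order, to an interval of the subgraph order, and to an interval of some quotient $2^X/\Gamma$.
\begin{proof}
Realise the poset as an interval $[H,G]$ of $\cG$ with $|H|\ge2$, using complete graphs if the rank is at most $1$. Choose $S_0\subseteq V(G)$ with $G[S_0]\cong H$, and take $Z$ as in \cref{thm:hru}. In each of the three posets we define elements $\Phi(S)$, for $S\subseteq V(G)$, such that:
\begin{enumerate}
\item[(i)] if $|S|,|S'|\ge2$, then $\Phi(S)=\Phi(S')$ if and only if $G[S]\cong G[S']$;
\item[(ii)] if $S'\subseteq S$, then $\Phi(S')\le\Phi(S)$;
\item[(iii)] if $\Phi(S_0)\le Y\le\Phi(S)$, then $Y=\Phi(S')$ for some $S'\subseteq S$ with $|S'|\ge2$.
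\end{enumerate}
These properties imply that $G[S]\mapsto\Phi(S)$ is an isomorphism from $[H,G]$ to $[\Phi(S_0),\Phi(V(G))]$. For the quotient let $\Phi(S)$ be the orbit of $S$ in $2^{V(Z)}/\mathrm{Aut}(Z)$, and they are immediate.

For the other two orders, let $Z^+$ be obtained from $Z$ by adding a triangle whose vertices are adjacent to every vertex of $Z$, and let $z$ be a vertex of this triangle. Then $Z^+$ has minimum degree at least $3$, each of its edges lies on a cycle, and each automorphism of $Z$ extends to one of $Z^+$ that fixes $z$. In both constructions below, (ii) is clear and the ``if'' part of (i) follows from the choice of $Z$. Recall that the \emph{cycle rank} of a graph, the dimension of its cycle space, does not increase on taking minors.

For the subgraph order, form $\Phi(S)$ from $Z^+$ by adding a new vertex for each $v\in V(G)$, which is adjacent to $v$ if $v\in S$ and isolated otherwise. The neighbours of the vertices of degree $1$ induce $G[S]$, which gives (i). A graph $Y$ as in (iii) has the same order and cycle rank as $\Phi(S)$. So it is obtained by deleting edges that lie on no cycle, and $Y=\Phi(S')$ for some $S'\subseteq S$. Counting edges gives $|S'|\ge|S_0|$.

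For the minor order, form $\Phi(S)$ from $Z^+$ by subdividing the edge $zv$ once for each $v\in S$. If $|S|\ge2$, then $z$ is the only common neighbour of the vertices of degree $2$, and their other neighbours induce $G[S]$. This gives (i). The number of vertices of degree at least $3$ does not increase on taking minors, and both this number and the cycle rank are the same for all $\Phi(S)$. So in (iii) neither can drop in a sequence of deletions and contractions from $\Phi(S)$ to $Y$. Deleting an edge or vertex of $\Phi(S)$ lowers the cycle rank, and contracting an edge between two vertices of $Z^+$ lowers the number of vertices of degree at least $3$. Hence the first step contracts an edge at a subdividing vertex, giving $\Phi(S\setminus\{v\})$ for some $v\in S$. By induction $Y=\Phi(S')$ for some $S'\subseteq S$, and counting vertices gives $|S'|\ge|S_0|$.
\end{proof}
\end{thm}

\section{Random Intervals}\label{sec:random}
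In this section we ask when the intervals of \cref{thm:main} are found below a random graph. Logarithms are to base $2$, and \emph{with high probability} means with probability tending to $1$ as $n\to\infty$. First we show that a given poset can be placed just above any graph.

\begin{lem}\label{lem:pad}
For every finite bounded graded poset $P$ there is a constant $c$ such that, for every graph $H$, there is an interval $[X,Y]\cong P$ with $H\le X$ and $|Y|=|H|+c$.
\begin{proof}
Let $[A,B]\cong P$, and let $H'$ be $H$ with $|B|+1$ isolated vertices added. Write $U\vee H'$ for the graph obtained by joining every vertex of $U$ to every vertex of $H'$. The complement of $H'$ is connected and has more than $|B|$ vertices. So if $U,U'\le B$, then any induced embedding of $U\vee H'$ in $U'\vee H'$ maps $H'$ onto $H'$, and hence maps $U$ into $U'$. It follows that $U\mapsto U\vee H'$ is an isomorphism from $[A,B]$ to $[A\vee H',B\vee H']$, and we can take $c=2|B|+1$.
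\end{proof}
\end{lem}

Part (a) of the next theorem strengthens the result of \cite[Section~2]{Smi19} that $[H,G]$ is almost never shellable for certain fixed $H$. The count in part (b) is of a kind that goes back to M\"uller \cite{Mul76}, see also \cite{KZ25}.

\begin{thm}\label{thm:random}
Let $G$ be a uniformly random graph with vertex set $[n]$.
\begin{enumerate}
\item[(a)] Fix a finite bounded graded poset $P$. With high probability, for every graph $H$ with $|H|\le2\log n-5\log\log n$, the interval $[H,G]$ has a subinterval isomorphic to $P$.
\item[(b)] Let $S\subseteq[n]$ be a fixed set of size $h$, where $h-2\log n\to\infty$, and let $H=G[S]$. With high probability, $S$ is the only set that induces $H$, and $[H,G]$ is a Boolean lattice.
\end{enumerate}
\begin{proof}
Bollob\'as and Thomason \cite{BT81} proved that a random graph on at least $k^22^{k/2}$ vertices contains every graph of order $k$ as an induced subgraph, with probability tending to $1$ as $k\to\infty$. This applies with $k=\lfloor2\log n-4\log\log n-4\rfloor$. For large $n$ all the graphs $Y$ supplied by \cref{lem:pad} have order at most $k$, which proves (a).

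For (b), consider an injection $f:S\to[n]$ that sends $s$ vertices outside $S$ and moves $t$ further vertices within $S$. Put $u=h-s$, so $t\le u$. There are at most $\binom hs n^sh^{2t}$ such maps. The map $f$ is an induced embedding of $H$ in $G$ when, for every pair $e\subseteq S$, the pairs $e$ and $f(e)$ are both edges or both non-edges. The arcs $e\to f(e)$ form disjoint paths and cycles. A path with $\ell$ arcs imposes $\ell$ independent conditions, each of probability $1/2$, and a cycle with $\ell\ge2$ arcs imposes $\ell-1\ge\ell/2$.

There are $\binom s2+su$ pairs in $S$ containing a vertex that is sent outside $S$, and their arcs lie on paths. Of the remaining pairs in $S$, at least $t(u-1)/2$ contain a moved vertex, and at most $t/2$ of these are fixed by $f$. So $f$ is an embedding with probability at most $2^{-E}$, where
\begin{align*}
E&=\binom s2+su+\frac{t(u-2)}4=\frac{s(h-1)}2+\frac{su}2+\frac{t(u-2)}4\\
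&\ge\frac{s(h-1)}2+\frac{su}4+\frac{t(h-2)}4.
\end{align*}
For large $h$ we have $\binom hs\le h^{\min(s,u)}\le2^{su/4}$, since $\max(s,u)\ge h/2$. Therefore the expected number of embeddings other than the inclusion is at most
$$\sum_{(s,t)\neq(0,0)}\alpha^s\beta^t,\qquad\text{where }\alpha=n2^{-(h-1)/2}\text{ and }\beta=h^22^{-(h-2)/4}.$$
This tends to $0$ because $\alpha$ and $\beta$ do. Also, the probability that two vertices outside $S$ have the same neighbours in $S$ is at most $\binom n22^{-h}\le\alpha^2$.

Suppose that the inclusion is the only embedding of $H$, and that the vertices outside $S$ have distinct neighbourhoods in $S$. Then $[H,G]$ consists of the graphs $G[T]$ with $T\supseteq S$. Any induced embedding of such a $G[T]$ in $G$ fixes $S$ pointwise, and therefore fixes $T$ pointwise. So $G[T]\le G[T']$ if and only if $T\subseteq T'$, and the interval is Boolean.
\end{proof}
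\end{thm}

Boolean lattices are shellable and have M\"obius function $\pm1$. So the following corollary answers Smith's question on the proportion of non-zero values, and confirms his conjecture on shellability when intervals of simple graphs are counted by the order of their top element.

\begin{cor}
Among the intervals $[H,G]$ of simple graphs with $|G|=n$, the proportion that are Boolean tends to $1$. The same holds among those with $|G|\le n$, and among those with $|G|=n$ and $|H|=h$, provided $h-2\log n\to\infty$.
\begin{proof}
The number of unlabelled graphs of order $n$ is $g_n=(1+o(1))2^{\binom n2}/n!$, see \cite[Chapter~9]{HP73}. There are at most $g_n\binom nh$ intervals with $|G|=n$ and $|H|=h$. If $h-2\log n\to\infty$, then $(1-o(1))2^{\binom n2}\binom nh$ labelled pairs $(G,S)$ satisfy the conclusion of \cref{thm:random}(b). An interval arises from at most $n!$ of these, since $S$ is determined by $H$ and the labelled graph $G$. So at least $(1-o(1))g_n\binom nh$ of the intervals are Boolean, which proves the last claim.

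This estimate is uniform over $h\ge n/3$, and the smaller values of $h$ account for only $o(g_n2^n)$ intervals. This proves the first claim, and the second follows by summing over the order of $G$.
\end{proof}
\end{cor}

\section{Further Questions}\label{sec:que}
In this section we collect some problems that our methods leave open. \cref{thm:main} needs a large bottom graph, and it does not classify the intervals $[K_1,G]$. By \cref{thm:random}(a) these typically contain any given graded poset as a subinterval, but we do not know their M\"obius function.

\begin{que}
Is $\mu(K_1,G)$ non-zero for almost all graphs $G$?
\end{que}

The order of the graph in \cref{thm:main} is polynomial in the size of $P$, with a degree that grows exponentially in the rank.

\begin{que}
Can $|G|$ be bounded by a polynomial in the size of $P$ whose degree does not depend on the rank?
\end{que}

Our graphs have vertices of large degree, and our only obstruction to universality among graphs is \cref{lem:cograph}.

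\begin{que}
Which hereditary classes are universal? Is there a universal class of bounded degree?
\end{que}

Finally, \cref{thm:other} is not a classification for the minor order, whose intervals need not be graded. For example, the interval from $P_3$ to $C_4$ has a maximal chain of length $2$ through $C_3$, and a longer one through $P_4$.

\begin{que}
Is every finite bounded poset isomorphic to an interval of the minor order?
\end{que}

\end{document}
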